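# Anomalous exponents of a passively advected magnetic field to all loop orders in high space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kazantsev–Kraichnan model, in which a magnetic field is advected by a Gaussian, white-in-time velocity with roughness exponent $\xi$. The inertial-range scaling of the $n$-th order correlation functions in the anisotropic sector $p$ is governed by exponents $\Delta_{n,p}$, known for $n>2$ through order $\xi^2$. We calculate them at large space dimension $d$ for all $0<\xi<2$. For fixed $n$ and $p$ they are found in closed form through order $1/d^2$. For $n$ and $p$ of order $d$, the leading and next-to-leading terms of all loop orders are summed into a quadratic polynomial and an explicit rational function. The hierarchy of anisotropic sectors persists for all $\xi$, and odd dimensionless ratios grow with the Péclet number above an order close to $\sqrt d$. The summed series has no singularity at positive $n$ and shows no saturation for $n=O(d)$, in contrast with the passive scalar.

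## I. Introduction

Magnetic fields in turbulent conducting fluids are intermittent, and their small-scale statistics can retain the direction of a large-scale background field. Both effects occur in the Kazantsev–Kraichnan model [1,2], reviewed in Ref. [3]. Its pair correlation function scales anomalously, with exponents that are known exactly in the isotropic [4] and anisotropic [5] sectors.

Antonov, Lanotte and Mazzino [6] showed that higher-order correlations are controlled by the dimensions $\Delta_{n,p}$ of the traceless rank-$p$ tensors built of $n=2l+p$ magnetic fields. Their renormalization group calculation gave

$$
\Delta_{n,p}=\xi\,\frac{2n(n-1)-(d+1)X}{2(d-1)(d+2)}+O(\xi^2),\qquad X\equiv(n-p)(n+p+d-2). \tag{1.1}
$$

They noted that the effective expansion parameter is $n\xi$ and left the resummation at large $n$ open. They also suggested that intermittency saturates at large $n$, as for a passive scalar. Equation (1.1) has since been extended to compressible flows [7] and to two loops [8,9]. To our knowledge, no higher loop has been calculated for $n>2$.

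More is known for the scalar. Chertkov, Falkovich, Kolokolov and Lebedev introduced the $1/d$ expansion, and its first order is known for all $\xi$ [10]. The $1/d^2$ term was obtained through $\xi^3$, partly numerically [11]. For $n\sim d$, Balkovsky and Lebedev found by an instanton method that the leading-order exponents follow a parabola and then saturate [12].

Here we obtain the magnetic exponents at large $d$ without expanding in $\xi$. Put

$$
\gamma=2-\xi,\qquad \lambda=\frac{\xi n}{d},\qquad s=\frac{\xi^2p(p+d)}{d^2}.
$$

Our main result is that, for $d\to\infty$ at fixed $n/d$ and $p/d$,

$$
\Delta_{n,p}=-\frac{\xi X}{2d}+\frac{\xi n^2}{d^2}+\frac{\xi X}{4d^2}\,F-\frac{\xi^4X^2}{8\gamma d^4}+O(1/d), \tag{1.2}
$$

$$
F=\lambda-6+\frac{3(4-\xi^2)}{2+\xi+2\lambda}-\frac{\xi\gamma}{\gamma+2\lambda}
+s\left[\frac1{\gamma+\lambda}-\frac{6\gamma}{(2+\lambda)(2+\xi+2\lambda)}\right]. \tag{1.3}
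$$

The precise statement is the following. In the $1/d$ series of $\Delta_{n,p}+\xi X/2d$, the coefficient of $d^{-k}$ is a polynomial in $n$ and $p$ of degree at most $k$. Equation (1.2) is the exact sum, over all $k$, of the terms of degree $k$. It also yields the complete $1/d^2$ approximation at fixed $n$ and $p$, Eq. (5.2).

As in Refs. [6–11], these are statements about a perturbation series, whose convergence is not studied. They hold at every loop order but require large $d$, so they do not replace the two-loop numbers at $d=3$.

We borrow the large-$d$ expansion in interparticle distances from Ref. [10] and the link between zero modes and self-similar evolution from Ref. [13]. The summation of leading powers of $n$ is similar in spirit to large-charge expansions in field theory [14].

Section II defines the model. Section III constructs the $1/d$ series and bounds the degrees of its coefficients, and Sec. IV sums the terms of highest degree. Section V gives the exponents of fixed order and compares them with known results. Consequences are discussed in Sec. VI. The appendices contain two further checks.

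## II. Definition of the model and equations for the correlation functions

The total magnetic field, including a constant background $\mathbf B^o$, obeys

$$
\partial_t\mathbf B+(\mathbf v\cdot\partial)\mathbf B=(\mathbf B\cdot\partial)\mathbf v+\kappa_0\partial^2\mathbf B,\qquad \partial\cdot\mathbf B=\partial\cdot\mathbf v=0. \tag{2.1}
$$

The velocity is Gaussian, with zero mean and covariance $\delta(t-t')[\mathrm{const}\,\delta_{\alpha\beta}-S_{\alpha\beta}(\mathbf r)]$. Below the integral scale $L$, and in suitable units of time,

$$
S_{\alpha\beta}(\mathbf r)=r^\xi\left[(1+\epsilon)\delta_{\alpha\beta}-\epsilon\,\hat r_\alpha\hat r_\beta\right],\qquad \epsilon=\frac{\xi}{d-1}. \tag{2.2}
$$

We contract each field with an auxiliary vector and call the pair $(\mathbf x_i,\mathbf k_i)$ a particle. At $\kappa_0=0$, Eq. (2.1) transports $\mathbf k\cdot\mathbf B(\mathbf x)$ along the flow $\dot{\mathbf x}=\mathbf v$, $\dot k_\alpha=-k_\mu\partial_\alpha v_\mu$. In the inertial range, the translation-invariant function $\langle\prod_i\mathbf k_i\cdot\mathbf B(\mathbf x_i)\rangle$ therefore evolves with the operator

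$$
\mathcal L=\tfrac12\sum_{z,z'}\Gamma(z,z')\,\partial_z\partial_{z'} .
$$

Here $z,z'$ run over the components of all $\mathbf x_i$ and $\mathbf k_i$. For $i\ne j$, with $S$ evaluated at $\mathbf r_{ij}=\mathbf x_i-\mathbf x_j$,

$$
\Gamma(x_{i\alpha},x_{j\beta})=-S_{\alpha\beta},\qquad
\Gamma(k_{i\alpha},x_{j\beta})=k_{i\mu}\partial_\alpha S_{\mu\beta},\qquad
\Gamma(k_{i\alpha},k_{j\beta})=k_{i\mu}k_{j\nu}\partial_\alpha\partial_\beta S_{\mu\nu}. \tag{2.3}
$$

We set $\Gamma=0$ for $i=j$, because the one-particle terms reduce to an eddy diffusivity that cancels the constant part of the covariance. Extending $\Gamma$ by the chain rule, we have

$$
\mathcal L(\phi\psi)=\phi\,\mathcal L\psi+\psi\,\mathcal L\phi+\Gamma(\phi,\psi). \tag{2.4}
$$

At $\xi=0$ every constant tensor is a zero mode of $\mathcal L$. The dimension $\Delta_{n,p}$ is the degree of the homogeneous zero mode that continues the constant symmetric tensor with $n$ indices in sector $p$. This is the standard correspondence between composite operators and zero modes [3,6,11].

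## III. Structure of the $1/d$ expansion

### A. Construction of the zero modes

We select the sector $p$ by taking functions of degree $p$ in a complex vector $\mathbf e$ with $\mathbf e^2=0$. The invariant variables are

$$
g_{ij}=\mathbf k_i\cdot\mathbf k_j,\quad a_i=\mathbf k_i\cdot\mathbf e,\quad
u_{ij}=\rho_{ij}-1,\quad w_{ij}=\mathbf k_i\cdot\mathbf r_{ij},\quad y_{ij}=\mathbf e\cdot\mathbf r_{ij},
$$

where $\rho_{ij}=r_{ij}^\gamma$. For large $d$ they are independent, apart from the linear relations among the $y_{ij}$. We expand in $u,w,y$, which we call *small*. When they vanish, the particles form a regular simplex orthogonal to $\mathbf e$ and to all $\mathbf k_i$. The quantities

$$
\mathbf k_3\cdot\mathbf r_{12}=w_{32}-w_{31},\qquad
\mathbf r_{12}\cdot\mathbf r_{34}=(u_{14}+u_{23}-u_{13}-u_{24})/\gamma+O(u^2) \tag{3.1}
$$

are small as well.

Equations (2.2) and (2.3) give exactly $\mathcal La_i=\mathcal Lw_{ij}=\mathcal Ly_{ij}=0$ and

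$$
\mathcal L\rho_{ij}=\gamma d,\qquad
\mathcal Lg_{ij}=\frac{\xi(d+\xi)}{(d-1)\rho_{ij}}\left[(d-3+\xi)g_{ij}+\gamma(\mathbf k_i\cdot\hat{\mathbf r}_{ij})(\mathbf k_j\cdot\hat{\mathbf r}_{ij})\right]. \tag{3.2}
$$

The form $\Gamma$ of two invariants contains no trace, so it stays finite as $d\to\infty$.

For a function $\phi$ of any number of particles, linear in each $\mathbf k_i$, let $[\phi]$ denote its symmetrization. Define the product $[\phi][\psi]$ by placing $\phi$ and $\psi$ on disjoint particles. Since $\mathcal L$ is a sum of pair operators, Eq. (2.4) holds for this product too. Each monomial factorizes into connected components, two particles being linked when they occur in the same variable.

With $\mathbf K=[\mathbf k_1]$, the constant tensor of interest is

$$
f=G^la^p,\qquad G=\mathbf K^2=[g_{12}],\qquad a=\mathbf K\cdot\mathbf e .
$$

Let $\mathcal D=\sum_i\mathbf x_i\cdot\partial_i$ and consider the eigenvalue problem

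$$
\mathcal HZ=-\Delta Z,\qquad \mathcal H=\mathcal L/d-\mathcal D,\qquad Z=f\Psi. \tag{3.3}
$$

The function $\Psi$ is a series of monomials, each divided by powers of $G$ and $a$ so that it has degree zero in $\mathbf k$ and $\mathbf e$. Put $m=2l$. By Eq. (2.4),

$$
d\,f^{-1}\mathcal H(f\psi)=(U+\mathcal M)\psi,\qquad U=\frac{\mathcal Lf}{f},\qquad \mathcal M=\mathcal L+\mathcal T-d\,\mathcal D, \tag{3.4}
$$

$$
\mathcal T\psi=J_\alpha\Gamma(K_\alpha,\psi),\qquad \mathbf J=m\,\mathbf K/G+p\,\mathbf e/a .
$$

Consider such a monomial with $N_u,N_w,N_y$ small factors of each kind. Its net number of factors $g$, counting $G^{-1}$ as $-1$, is $(N_y-N_w)/2$. Equation (3.2) then gives

$$
\frac{U+\mathcal M}{d}=\frac{\xi X}{2d}-\mathcal N+\mathcal V,\qquad
\mathcal N=\gamma N_u+\frac{2+\xi}{2}N_w+\frac\gamma2N_y . \tag{3.5}
$$

The coefficients of $\mathcal V$ are polynomials in $l$ and $p$. Each of its terms either adds a small factor, or carries a power of $1/d$ and removes at most two small factors. Thus $\mathcal V$ strictly raises the grading in which a small factor counts 1 and $1/d$ counts 3.

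The operator $\mathcal N$ is positive on every monomial except 1. Let $\Pi$ extract the constant term. The equations

$$
E=\Pi\mathcal V\Psi,\qquad \Psi=1+\mathcal N^{-1}(1-\Pi)(\mathcal V-E)\Psi \tag{3.6}
$$

therefore have a unique series solution, obtained by iteration. It solves Eq. (3.3) with $\Delta=-\xi X/2d-E$.

This solution is a zero mode. Since $\mathcal H\mathcal L=\mathcal L(\mathcal H+\gamma)$, a nonzero $\mathcal LZ/d$ would be an eigenfunction whose eigenvalue tends to $\xi l+\gamma$ as $d\to\infty$. But the lowest term of any eigenfunction is an eigenvector of $\xi l-\mathcal N$, whose spectrum does not exceed $\xi l$. Hence $\mathcal LZ=0$ and $\mathcal DZ=\Delta Z$.

The same argument gives solenoidality. The divergence $\partial_{\mathbf x_i}\cdot\partial_{\mathbf k_i}$ commutes with $\mathcal L$ and raises the eigenvalue by 1, whereas on functions independent of $\mathbf k_i$ the leading eigenvalues do not exceed $\xi l-1$. Finally, $Z=f$ at $\xi=0$, so $\Delta=\Delta_{n,p}$.

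### B. Dependence on the order

Call a connected component *linear* if its only small factor is a single $u$. To a monomial multiplied by $d^{-k}l^ip^j$ we assign the weight

$$
2(k-i-j)+(\text{number of small factors})+(\text{number of linear components}). \tag{3.7}
$$

Weights add under multiplication. We write $O_t$ for a sum of terms of weight at least $t$. We now show that **$\mathcal V$ does not lower the weight**.

Two properties of $\Gamma$ are needed.

(a) It preserves parity in $(w,y)$, by the symmetry $\mathbf x_i\to-\mathbf x_i$.

(b) If an invariant $z$ does not involve particles 1 and 2, each term of $\Gamma(u_{12},z)$ contains two small factors or a factor $1/d$.

To verify (b), set $\epsilon=0$ in Eq. (2.3). This gives

$$
\begin{aligned}
\Gamma(u_{12},z)=\gamma r_{12}^{-\xi}\sum_h\Big\{&-(r_{h1}^\xi-r_{h2}^\xi)\,\mathbf r_{12}\cdot\frac{\partial z}{\partial\mathbf x_h}\\
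&+\xi(\mathbf k_h\cdot\mathbf r_{12})\Big(\frac{\mathbf r_{h1}}{\rho_{h1}}-\frac{\mathbf r_{h2}}{\rho_{h2}}\Big)\cdot\frac{\partial z}{\partial\mathbf k_h}\Big\}.
\end{aligned} \tag{3.8}
$$

The last parenthesis equals $-\mathbf r_{12}+O(u)$. By Eq. (3.1), the product of $\mathbf r_{12}$ with any gradient of $z$ is small, and (b) follows.

The terms of $\mathcal V$ are of four kinds.

(i) *The action of $\mathcal L/d-\mathcal D$ on one variable.* It rescales $u,w,y$, and either rescales $g$ or adds small factors to its component. A linear component can cease to be linear only by gaining a small factor, so no weight is lost.

(ii) *The terms $\Gamma(z,z')/d$.* The factor $1/d$ supplies two units. If $z$ and $z'$ lie in one component, at most two are lost. Otherwise each component loses at most one unit, unless the variable concerned is the $u$ of a linear component, which loses two. In that case (b) supplies two further units.

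(iii) *The operator $\mathcal T/d$.* Its prefactors $m/d$ and $p/d$ have weight zero. Its action on $u$ is covered by (b), and its action on $w,y$ by (a). Acting on a $g$ or an $a_i$ in a linear component, it either adds a small factor or leaves a linear component.

(iv) *Multiplication by $(U-\xi X/2)/d$.* With $H_{\alpha\beta}=f^{-1}\partial^2f/\partial K_\alpha\partial K_\beta$, one has

$$
U=\tfrac12H_{\alpha\beta}\,[\mathbf k_1\cdot\partial_\alpha\partial_\beta S(\mathbf r_{12})\cdot\mathbf k_2],\qquad
H=\frac mG\mathbb 1+\mathbf J\mathbf J-\frac{2m\,\mathbf K\mathbf K}{G^2}-\frac{p\,\mathbf e\mathbf e}{a^2}.
$$

Here $\operatorname{tr}H=X/G$ and $\mathbf K\cdot H\cdot\mathbf K=n(n-1)$. Using $\partial_\alpha\partial_\beta r^\xi=\xi(\delta_{\alpha\beta}-\gamma\hat r_\alpha\hat r_\beta)/\rho$ and expanding $1/\rho$, we find

$$
U=\frac{\xi X}{2}(1+\epsilon-A_0+V)-\frac{\xi\gamma}{2}W-\epsilon n^2+O_{-1}, \tag{3.9}
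$$

$$
A_0=\frac{[g_{12}u_{12}]}{G},\qquad V=\frac{[g_{12}u_{12}^2]}{G},\qquad W=m+[g_{12}(\mathbf J\cdot\mathbf r_{12})^2].
$$

Thus $(U-\xi X/2)/d=O_0$, which completes the argument.

By Eq. (3.6), $\Psi$ and $E$ are $O_0$. This means that the coefficient of $d^{-k}$ in $E$ has degree at most $k$ in $l,p$, as stated in Sec. I.

The iteration (3.6) also has a unique solution modulo $O_1$. To find the terms of degree $k$, it therefore suffices to exhibit a series $\Psi_0=O_0$ with constant term 1 that solves the eigenvalue problem up to $O_1$.

## IV. Summation of the leading terms

### A. A closed set of observables

We use finitely many observables of weight 2. There are four linear ones, namely $A_0$ and

$$
A_1=\frac{[g_{13}g_{24}u_{12}]}{G^2},\qquad A_2=\frac{[g_{13}a_2u_{12}]}{Ga},\qquad A_3=\frac{[a_1a_2u_{12}]}{a^2}.
$$

The quadratic ones fall into six types:

| Type | Small factors | Type | Small factors |
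|---|---|---|---|
| $V$ | $u_{12}^2$ | $\mu_1$ | $(\mathbf k_3\cdot\mathbf r_{12})(\mathbf k_4\cdot\mathbf r_{12})$ |
| $C$ | $u_{12}u_{13}$ | $\mu_2$ | $(\mathbf k_3\cdot\mathbf r_{12})\,y_{12}$ |
| $C'$ | $u_{12}u_{34}$ | $\mu_3$ | $y_{12}^2$ |

In each case, every unused $\mathbf k_i$ of the particles shown is contracted with another such vector, with $\mathbf e$, or with $\mathbf K$. The result is divided by the appropriate powers of $G$ and $a$. Each contraction defines a separate observable. Disconnected contractions of type $C'$ have weight 4 and are dropped. In this notation

$$
W=m+m^2\mu_1+2mp\,\mu_2+p^2\mu_3. \tag{4.1}
$$

We need $\mathcal M\psi$ for these observables up to $O_1$. To that accuracy, Eq. (2.3) gives

$$
\mathcal T\mathbf k_i\simeq\xi\,\mathbf J\,\frac{g_{i0}}{\rho_{i0}},\qquad
\mathcal T\mathbf r_{12}\simeq-\xi\,\mathbf K(\mathbf J\cdot\mathbf r_{12})+\epsilon n\,\mathbf r_{12}, \tag{4.2}
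$$

where 0 labels a new particle. After insertion into an observable, each omitted term is linear in $l,p$ and contains either three small factors, or $\epsilon$ and one small factor. It is therefore $O_1$.

In particular,

$$
\mathcal TG\simeq2\xi nG,\qquad \mathcal Ta\simeq\xi ma,\qquad
\mathcal T(\mathbf k_3\cdot\mathbf r_{12})\simeq0,\qquad \mathcal Ty_{12}\simeq-\xi a\,\mathbf J\cdot\mathbf r_{12}, \tag{4.3}
$$

$$
\mathcal Tu_{12}\simeq\gamma\Theta,\qquad \Theta\equiv\lambda-\xi(m\mu_1+p\mu_2). \tag{4.4}
$$

Equation (4.4) matters only in the linear observables. Of the $\Gamma$ terms inside $\mathcal L\psi$, only the constant obtained by contracting the two small factors of a quadratic observable has weight zero. Hence every $\mathcal M\psi$ is an affine function of the observables, and linear observables do not enter $\mathcal M\psi$ for quadratic $\psi$.

At $l=p=0$ the matrix of this system is triangular with nonzero diagonal. The equations $\mathcal M\psi=0$ thus have a unique solution as series in $l/d$ and $p/d$. We call it the stationary point and determine it next.

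### B. Quadratic observables

On the simplex, and at $\epsilon=0$, Eq. (2.3) gives

$$
\Gamma(u_{12},u_{12})=2\gamma^2,\qquad \Gamma(u_{12},u_{13})=\gamma^2/2,\qquad \Gamma(u_{12},u_{34})=\Gamma(y_{12},y_{12})=0,
$$

$$
\Gamma(\mathbf k_3\cdot\mathbf r_{12},\mathbf k_4\cdot\mathbf r_{12})=(2+\xi-2\xi)g_{34},\qquad
\Gamma(\mathbf k_3\cdot\mathbf r_{12},y_{12})=(2-\xi)a_3 .
$$

The three terms in $2+\xi-2\xi$ come from the $xx$, $kk$ and $kx$ parts of $\Gamma$.

We look for a stationary point at which all observables of one type are equal. By Eqs. (3.2) and (4.2), each factor $g$ then contributes the rate $\xi(d+2n)$, and each $a_i$ the rate $\xi m$. The factors $G^{-1}$ and $a^{-1}$ contribute the opposite rates. The net numbers of factors $(g,a)$ are $(0,0)$ for $V$ and $C$, and $(-1,0)$, $(0,-1)$, $(1,-2)$ for $\mu_1,\mu_2,\mu_3$. Adding Eq. (4.3) and the dilatation, we get

$$
\begin{aligned}
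\mathcal MV&=2\gamma^2-2\gamma dV,\qquad \mathcal MC=\gamma^2/2-2\gamma dC,\\
\mathcal M\mu_1&=\gamma-dQ_2\,\mu_1,\\
\mathcal M\mu_2&=\gamma-dQ_1\,\mu_2-\xi m\mu_1,\\
\mathcal M\mu_3&=-\gamma d\,\mu_3-2\xi m\mu_2,
\end{aligned} \tag{4.5}
$$

where $Q_1=2+\lambda$ and $Q_2=2+\xi+2\lambda$. These equations do not depend on the contraction, so the ansatz is consistent. The equations for type $C'$ are homogeneous. The stationary values are $C'=0$ and

$$
V=4C=\frac\gamma d,\qquad \mu_1=\frac{\gamma}{dQ_2},\qquad
\mu_2=\mu_1\left[1+\frac{\xi(p+d)}{dQ_1}\right],\qquad \mu_3=-\frac{2\xi m}{\gamma d}\mu_2 . \tag{4.6}
$$

We substitute them in Eqs. (4.1) and (4.4). For $W$ it is convenient to put $t=\xi(n+p+d)/d$ and use

$$
d\mu_2=\frac{\gamma(2+t)}{Q_1Q_2},\qquad \gamma-\frac{\xi p}{d}=Q_1-t,\qquad (2+t)(Q_1-t)=2Q_1-t(t-\lambda).
$$

With $X\simeq m(n+p+d)$, the result is

$$
\frac{dW}{X}=\frac{2+\xi}{Q_2}-\frac{2s}{Q_1Q_2},\qquad
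\Theta=\frac{2\lambda(\xi+\lambda)}{Q_2}-\frac{\gamma s}{Q_1Q_2}. \tag{4.7}
$$

### C. Linear observables

Here the term $-u$ in the expansion of $1/\rho$ must be kept in Eqs. (3.2) and (4.2). For example, $\mathcal T$ acting on $g_{13}$ in $A_1$ gives

$$
\frac{\xi}{G^2}\left[\left(\frac{g_{10}}{\rho_{10}}\,\mathbf J\cdot\mathbf k_3+\frac{g_{30}}{\rho_{30}}\,\mathbf J\cdot\mathbf k_1\right)g_{24}u_{12}\right]
\simeq\xi\{n(A_1-C)+mA_1+pA_2\}.
$$

Treating the other factors in the same way, we obtain

$$
\begin{aligned}
\mathcal MA_0&=\gamma\Theta-\gamma dA_0-\xi dV-2\xi nC+2\xi(mA_1+pA_2-nA_0),\\
\mathcal MA_1&=\gamma\Theta-\gamma dA_1-2\xi(d+n)C+2\xi p(A_2-A_1),\\
\mathcal MA_2&=\gamma\Theta-\gamma dA_2-\xi(d+n+m)C+\xi m(A_1-A_2)+\xi p(A_3-A_2),\\
\mathcal MA_3&=\gamma\Theta-\gamma dA_3-2\xi mC+2\xi m(A_2-A_3).
\end{aligned} \tag{4.8}
$$

At the stationary point, differences of successive equations give

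$$
A_3-A_2=A_2-A_1=\frac{\xi(d+p)C}{d(\gamma+\lambda)},\qquad
A_0-A_1=-\frac{\xi(V-2C)}{\gamma+2\lambda}.
$$

The second equation then fixes $A_1$, and

$$
dA_0=\Theta-\frac{\xi+\lambda}{2}+\frac{s}{2(\gamma+\lambda)}-\frac{\xi\gamma}{2(\gamma+2\lambda)} . \tag{4.9}
$$

### D. The eigenvalue

We also need $\Gamma(\psi,\psi')$ for two observables, up to $O_3$. Any two small factors from the table, placed on disjoint particles, have vanishing $\Gamma$ on the simplex at $\epsilon=0$. This follows from Eq. (2.3), because all distances are then equal and disjoint edges are orthogonal. Together with (a) and (b), it shows that $\Gamma(\psi,\psi')=O_3$ if either observable is quadratic.

For two linear observables, contracting their $g$ or $a$ factors produces terms of type $C'$. Contracting a $u$ with a $g$ or an $a$ gives $O_3$, by (b). Contracting the two $u$'s gives

$$
\Gamma(u_{12},u_{34})\simeq\xi(u_{14}+u_{23}-u_{13}-u_{24})^2-\epsilon\gamma^2 .
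$$

The first term follows from Eqs. (3.1) and (3.8). The second comes from the $\hat r\hat r$ part of $S$, with $-\epsilon\gamma^2/4$ from each of the four connecting edges. Thus $\Gamma(A_i,A_j)$ is affine in the quadratic observables. Its stationary value is the same for all $i,j$:

$$
\Gamma_*=\xi(4V-8C)-\frac{\xi\gamma^2}{d}=\frac{\xi^2\gamma}{d}. \tag{4.10}
$$

Now take $\Psi_0=\exp\sum_\psi b_\psi\psi$, summed over all our observables, with numerical coefficients $b_\psi=O_{-2}$. Then

$$
\frac{(U+\mathcal M)\Psi_0}{\Psi_0}=U+\sum_\psi b_\psi\,\mathcal M\psi+\frac12\sum_{i,j}b_{A_i}b_{A_j}\Gamma(A_i,A_j)+O_{-1}. \tag{4.11}
$$

Up to the remainder, the right-hand side is affine in the observables. We choose the $b_\psi$ to make it constant. Cancelling the linear observables determines the $b_{A_i}$, and cancelling the quadratic ones then determines the rest. Both steps are linear systems with the invertible matrices of Sec. IV A. The solutions vanish at $l=p=0$, so they contain no positive powers of $d$, and $\Psi_0$ is admissible in the sense of Sec. III B.

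Only one combination of the $b_\psi$ is needed. A common unit shift of the four $A_i$ changes $U$ by $-\xi X/2$ and each $\mathcal MA_i$ by $-\gamma d$. Hence

$$
\sum_ib_{A_i}=-\frac{\xi X}{2\gamma d}.
$$

The constant in Eq. (4.11) is $-d\Delta_{n,p}$. We evaluate it at the stationary point, where $\mathcal M\psi=0$ and $\epsilon+V\simeq2/d$. Equations (3.9) and (4.10) give

$$
\Delta_{n,p}=-\frac{\xi X}{2d}+\frac{\xi n^2}{d^2}+\frac{\xi X}{2d^2}\left(dA_0+\frac{\gamma dW}{X}-2\right)-\frac{\xi^4X^2}{8\gamma d^4}+O_2 . \tag{4.12}
$$

The remainder is $O_2$ because numerical terms have even weight. Inserting Eqs. (4.7) and (4.9), and using $4\lambda(\xi+\lambda)=(Q_2-2)^2-\xi^2$, we find that the parenthesis equals $F/2$. This establishes Eqs. (1.2) and (1.3).

## V. Exponents of fixed order and comparison with known results

At fixed $n$ and $p$, Eq. (1.2) determines the coefficients of $1/d$ and $1/d^2$ up to affine functions of $l,p$. These are fixed by $\Delta_{0,0}=\Delta_{1,1}=0$ and the known pair exponent [4,6]. The latter is the larger root of $\Delta^2+(d+2\epsilon)\Delta+\xi(d+\xi)=0$:

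$$
\Delta_{2,0}=-\xi-\frac{2\xi^2}{d}+\frac{2\xi^2(1-2\xi)}{d^2}+O(d^{-3}). \tag{5.1}
$$

Expanding $F$ to first order in $\lambda$ and $s$, we obtain

$$
\begin{aligned}
\Delta_{n,p}={}&l\Delta_{2,0}-\frac{2\xi}{d}\,l(l+p-1)\\
&+\frac{\xi p(p-1)+4\xi(1-\xi)\,l(l+p-1)+c_1\,l(n-2)+c_2\,l(l-1)}{d^2}+O(d^{-3}),
\end{aligned} \tag{5.2}
$$

$$
c_1=-\frac{\xi^2(10-14\xi+3\xi^2)}{2(2-\xi)},\qquad
c_2=\frac{\xi^3(20-28\xi+5\xi^2)}{2(4-\xi^2)} . \tag{5.3}
$$

The $1/d$ term thus receives no correction beyond two loops, while infinitely many loops contribute at order $1/d^2$.

The loop expansion of Eq. (1.2), with $\nu=n/d$ and $x=X/d^2$, begins

$$
\Delta_{n,p}\simeq\xi\left(\nu^2-\frac{xd}{2}\right)-\frac{\xi^2x}{4}(4+5\nu)+\frac{\xi^3x}{8}(9\nu+7\nu^2+5x)+\cdots . \tag{5.4}
$$

Several checks are available.

1. The first term of Eq. (5.4) agrees with Eq. (1.1).
2. Equation (1.2), derived without the pair exponents, reproduces the term $-2\xi^2/d$ of Eq. (5.1). Equation (5.2) gives $\Delta_{2,2}=2\xi/d^2+O(d^{-3})$, in agreement with the exact result of Ref. [6].
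3. By rotational invariance, each loop order depends on $p$ only through $p(p+d-2)$. The individual values (4.6) lack this property, but Eq. (1.2) has it to the stated accuracy.
4. Appendix A recovers the term $-5\xi^2x\nu/4$ from an independent two-loop calculation, which also reproduces the published $n^3$ coefficient at $d=3$ [8].
5. Appendix B applies our method to the passive scalar and recovers the large-$d$ two- and three-loop coefficients of Ref. [11].

## VI. Discussion and conclusions

We have obtained the exponents of all orders and anisotropic sectors for arbitrary roughness in high dimension. We now apply them to the scaling laws of Ref. [6], assuming, as there, that the moments concerned reach a steady state.

The hierarchy of anisotropic sectors holds for all $0<\xi<2$. For $n,p=O(d)$, Eq. (1.2) gives

$$
\Delta_{n,p+2}-\Delta_{n,p}=\xi\,(1+2p/d)+O(1/d)>0 . \tag{6.1}
$$

For even $n$ and $q$, the correlation $\langle B_\parallel^n(\mathbf x)B_\parallel^q(\mathbf x')\rangle$ of a field component scales with the exponent $\zeta^{n,q}=\Delta_{n+q,0}-\Delta_{n,0}-\Delta_{q,0}$. From Eq. (5.2),

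$$
\zeta^{n,q}=-\frac{\xi nq}{d}\left[1-\frac{2-2\xi+\chi}{d}\right]+O(d^{-3}), \tag{6.2}
$$

$$
\chi\equiv\frac{2c_1+c_2}{2\xi}=\frac\xi2-\frac{3\xi\gamma}{2+\xi}+\frac{\xi^2(4-\xi)}{4\gamma}.
$$

The persistence of anisotropy is measured by the odd ratios $R_n=\langle B_\parallel^{n-1}(\mathbf x)B_\parallel(\mathbf x')\rangle/\langle B_\parallel(\mathbf x)B_\parallel(\mathbf x')\rangle^{n/2}$. At the dissipative scale $\eta$ they behave as $Pe^{\sigma_n}$, where $Pe=(L/\eta)^\xi$ and $\xi\sigma_n=n\Delta_{2,0}/2-\Delta_{n,1}$ [6]. The degree bound of Sec. III B allows us to use Eq. (5.2) for $n=2k+1\sim\sqrt d$, where

$$
\sigma_{2k+1}=-\frac12-\frac\xi d+\frac{2k^2}{d}\left[1-\frac{2-2\xi+\chi}{d}\right]+O(d^{-3/2}).
$$

The ratios therefore change from decay to growth with $Pe$ at

$$
(n-1)^2=d+2+\chi(\xi)+O(d^{-1/2}). \tag{6.3}
$$

The one-loop threshold of Ref. [6] is recovered at $\xi=0$. All higher loops together shift $(n-1)^2$ only by the finite amount $\chi$.

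Finally, consider saturation. For the scalar it occurs at $n_c=\gamma d/2\xi$ [12], and our method produces a pole at exactly that order (Appendix B). In the magnetic problem the strain induced by $\mathcal T$ has the opposite sign, and every denominator in Eq. (1.3) increases with $n$. The summed series is regular for all $n/d\ge0$ and gives $\zeta^{n,q}=-\xi nq/d+O(1)$ for even $n,q=O(d)$. It thus shows no saturation in the range of orders where the scalar saturates.

This does not settle the limit $n\to\infty$ at fixed $d$. The last term of Eq. (1.2) becomes comparable with the first at $n\sim d^{3/2}$, where a further summation is needed. The poles at $\xi=2$ also require $\gamma d\gg1$. Effects invisible to the $1/d$ series, including possible instabilities of very high moments, lie outside this analysis.

## Appendix A: Two-loop check

At $\xi=0$, $\mathcal H$ is an Ornstein–Uhlenbeck operator whose invariant measure has variance $1/2d$ per coordinate. To first order in $\xi$, and up to a constant,

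$$
-S(\mathbf r)=\frac{\xi d}{d-1}\int\frac{dq}{q}\left\langle P\,e^{i\mathbf q\cdot\mathbf r}\right\rangle .
$$

Here $P$ projects orthogonally to $\mathbf q$, and the brackets denote an angular average. The first-order correction to the zero mode is

$$
\frac{\xi d}{2(d-1)}\int\frac{dq}{q}\left\langle[(\mathbf k_1P\mathbf k_2)\,e^{i\mathbf q\cdot\mathbf r_{12}}]\,(\hat{\mathbf q}\cdot\partial_{\mathbf K})^2f\right\rangle .
$$

We apply the pair operator with momentum $\mathbf q'$ between particle 1 or 2 and a third particle, and take the connected Gaussian average. With $z=\hat{\mathbf q}\cdot\hat{\mathbf q}'$ and $h(z)=\arcsin(z/2)/\sqrt{4-z^2}$, the radial integrals are

$$
\iint dq\,dq'\,e^{-q^2-q'^2}\sinh(zqq')=h,\qquad
\iint dq\,dq'\,\frac{q'}{q}\,e^{-q^2-q'^2}\{\cosh(zqq')-1\}=\frac{zh}{2}.
$$

The three-particle part $\delta\Delta$ of the two-loop exponent is then given, for any $d$, by

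$$
\begin{aligned}
\delta\Delta\,f=-\frac{2\xi^2d^2}{(d-1)^2}\Big\langle h(z)\Big\{&(\mathbf KP'\hat{\mathbf q})(\mathbf KP\mathbf K)\\
&+\frac z2(\mathbf KP'\mathbf K)(\hat{\mathbf q}'P\mathbf K)\Big\}
(\hat{\mathbf q}\cdot\partial_{\mathbf K})^2(\hat{\mathbf q}'\cdot\partial_{\mathbf K})f\Big\rangle .
\end{aligned} \tag{A1}
$$

At large $d$, $h\simeq z/4$. The two terms in the average give $1/(2d^3)$ and $1/(8d^3)$ times $(n-2)Xf$. Thus $\delta\Delta\simeq-5\xi^2(n-2)X/4d^3$, as in Eq. (5.4).

For $d=3$ and $p=0$, the coefficient of $\xi^2n^3$ in Eq. (A1) is

$$
-\frac{3}{70}\int_0^1z(1-z^2)(4-3z^2)\,h(z)\,dz\simeq-0.0041,
$$

as follows from $h=z/4+z^3/24+z^5/120+\cdots$. This is the value given in Ref. [8].

## Appendix B: The passive scalar

For the gradient of a passive scalar, the last two entries of Eq. (2.3) become $-(\mathbf k_i\cdot\partial)S_{\alpha\beta}$ and $(\mathbf k_i\cdot\partial)(\mathbf k_j\cdot\partial)S_{\alpha\beta}$. Consequently

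$$
\mathcal Lg_{ij}=\frac{\xi(d+\xi)}{\rho_{ij}}\left[g_{ij}-\gamma(\mathbf k_i\cdot\hat{\mathbf r}_{ij})(\mathbf k_j\cdot\hat{\mathbf r}_{ij})\right],\qquad
\mathcal Lw_{ij}=\frac{\xi(d+\xi)}{\rho_{ij}}\,w_{ij}.
$$

The weight counting is unchanged. Types $\mu_1$ and $\mu_2$ now also include the factors $\mathbf k_1\cdot\mathbf r_{12}$ and $\mathbf k_2\cdot\mathbf r_{12}$.

In Eq. (3.9), $W$ is replaced by $X\mu_1$. The second rule (4.2) becomes $\mathcal T\mathbf r_{12}\simeq\xi\mathbf J(\mathbf K\cdot\mathbf r_{12})-\epsilon n\,\mathbf r_{12}$, so that $\Theta=\xi(m\mu_1+p\mu_2)-\lambda$. The values of $V$ and $C$ and Eqs. (4.8)–(4.10) remain valid, while

$$
\begin{aligned}
\gamma d\mu_1&=2+\xi+2\xi(m\mu_1+p\mu_2),\\
\gamma d\mu_2&=2+\xi(m\mu_1+n\mu_2+p\mu_3),\\
\gamma d\mu_3&=2\xi(m\mu_2+p\mu_3).
\end{aligned} \tag{B1}
$$

It follows that

$$
m^2\mu_1+2mp\mu_2+p^2\mu_3=\frac{(2+\xi)m^2+4mp}{\gamma d-2\xi n}.
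$$

The pole lies at the saturation order of Ref. [12].

At fixed $n$, $m\mu_1+p\mu_2\simeq(2n+\xi m)/\gamma d$. We insert this in Eq. (4.12) and fix the linear terms by the pair exponent of the gradient, which is exactly $-\xi$. The contribution beyond one loop is

$$
\frac{1}{\gamma d^2}\left[3\xi^2(1+\xi)\,l(n-2)+\tfrac12\xi^3(10-\xi)\,l(l-1)\right]+O(d^{-3}).
$$

Its expansion in $\xi$ begins

$$
\frac{n-p}{d^2}\left\{\frac34\,\xi^2(n-2)+\xi^3\left[\frac74(n-2)-\frac58\,p\right]\right\}. \tag{B2}
$$

The three-loop calculation of Ref. [11] gives the same form, with coefficients $3/4$, $1.74988$ and $0.624916$. The last two were obtained numerically and differ from $7/4$ and $5/8$ by about $10^{-4}$.
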